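# Magnetic fields in heavy ion collisions: charge transport and freeze-out at arbitrary conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ideal magnetohydrodynamic (MHD) simulations by Inghirami et al. indicate that a magnetic field of chiral origin leaves a charge dipole in the final pion distribution. We study this effect analytically, for arbitrary electric conductivity $\sigma$ and chiral magnetic conductivity $\sigma_\chi$. We first integrate the charge transport equation along the flow lines of a generic smooth (3+1)D perfect fluid with Bjorken initial velocity. In ideal MHD, and whenever both conductivities are proportional to the temperature, the comoving charge density starts at third order in the fields. A freeze-out based on this density therefore misses the leading signal, which is linear and is carried by the conduction current. We obtain the linear term in closed form in the ideal limit, for any axisymmetric boost invariant flow. We then reduce the resistive chiral Maxwell equations on Gubser flow, with general initial data, to ordinary differential equations. For the lowest harmonic of the chiral field and $\sigma\propto T$, we prove that the dipole survives with the same sign for every $\sigma>0$ and every fireball lifetime. When the lifetime $\tau_c$ does not exceed the transverse size, we bound it on both sides. It is then at most $0.6\,\sigma_f\tau_c$ times its ideal value, where $\sigma_f$ is the conductivity at freeze-out.

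## Introduction

Non-central collisions of heavy ions expose the Quark Gluon Plasma (QGP) to intense magnetic fields. Together with a chirality imbalance, these fields drive an electric current, known as the Chiral Magnetic Effect (CME) [1]. Since the fields are short lived, it is important to know how much of an early CME reaches the final hadrons.

Inghirami et al. [2] addressed this question with (3+1)D ideal MHD simulations. They encoded the early CME in the initial magnetic field [3] and converted the comoving charge density at freeze-out into a pion imbalance. They found a splitting $\Delta\langle\sin\phi\rangle$ between $\pi^+$ and $\pi^-$, as well as a splitting $\Delta v_1$ of the directed flow. They listed the infinite conductivity and the freeze-out prescription among their main limitations.

Further ideal [4] and resistive [5–7] codes have since been developed, and Ref. [6] also builds its spectra from the comoving charge density. A second approach adds a drift or a kinetic correction to the hadron distributions, using fields computed for a medium of constant conductivity [8–10]. Anomalous hydrodynamics [11] evolves the CME current in a prescribed field. On the analytic side, the general resistive solution is known for transversely homogeneous fields on Bjorken flow [12], where anomalous solutions also exist [13]. With transverse expansion, particular solutions on Gubser flow have been found for $\sigma=\infty$ [14] and for $\sigma=0$ [15]. We know of no analytic treatment that combines transverse expansion with dynamical fields at finite conductivity. Transverse flow is needed to turn a spatial charge dipole into a momentum dipole [16].

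In this work we provide such a treatment, and we identify a leading contribution that is absent from the signal of Ref. [2]. We rely on several known ingredients: the conservation of T-vorticity [17], the comoving Gauss law [2], local charge matching at particlization [18], and the de Sitter form of Gubser flow [19].

Section I fixes the framework. Section II treats a generic expansion, Section III the ideal limit and Section IV finite conductivity. Section V lists the limitations and Section VI concludes. The derivations are collected in the appendices.

## I. Setup

### A. Equations and initial conditions

We use the signature $(-,+,+,+)$ and Heaviside–Lorentz units, with elementary charge $e_0$. Let $e^\mu$, $b^\mu$ and $n$ be the electric field, magnetic field and charge density in the comoving frame. The fields obey

$$
dF=0,\qquad \nabla_\nu F^{\mu\nu}=J^\mu=nu^\mu+j^\mu,\qquad j^\mu=\sigma e^\mu+\sigma_\chi b^\mu. \tag{1}
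$$

In ideal MHD the last equation is replaced by $e^\mu=0$. The conduction current $j^\mu$ then stays finite and is fixed by Ampère's law.

The fluid is perfect, with arbitrary pressure $p(T)$ and entropy density $s=dp/dT$:

$$
T\nabla_\mu(su^\mu)=j\cdot e,\qquad T\dot u_\mu+\partial_\mu T+u_\mu\dot T=\frac{f_\mu}{s},\qquad f=ne+j\times b. \tag{2}
$$

A dot denotes $u^\mu\nabla_\mu$, and the cross product is taken in the comoving frame.

We make three assumptions.

1. The initial hypersurface is orthogonal to $u^\mu$, and $n=0$ on it. The initial temperature profile is arbitrary. This includes both the tilted and the untilted initial conditions of Ref. [2].
2. With the initial fields multiplied by a parameter $\epsilon$, the solution is unique and smooth in $x^\mu$ and $\epsilon$. In particular, the fluid elements considered cross no shock before freeze-out.
3. These elements cool monotonically, $\dot T<0$.

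### B. Charge dependent freeze-out

As in Ref. [2], pions are emitted from the isotherm $T=T_f$ with distributions $f^\pm=(1\pm\lambda)f^0$. We denote by $n_\pi$, $\varepsilon_\pi$ and $p_\pi$ the density, energy density and pressure associated with $f^0$.

The pions from a surface element carry the charge $2e_0\lambda n_\pi\,u\cdot d\Sigma$, while the fluid delivers $J\cdot d\Sigma$. Since $d\Sigma_\mu\propto\partial_\mu T$, charge is conserved in each cell if and only if

$$
\lambda=\frac{n_H}{2e_0n_\pi},\qquad n_H=n+\frac{j\cdot\partial T}{\dot T}. \tag{3}
$$

Ref. [2] uses $n$ in place of $n_H$. We use Eq. (3).

## II. Charge transport in a generic expansion

### A. The comoving charge density

Let $\kappa=\sigma/T$ and $\kappa_\chi=\sigma_\chi/T$, and let $\omega^\mu$ be the vorticity, equal to $\nabla\times\vec v$ in the local rest frame. Eqs. (1) and (2) imply the exact relation

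$$
\nabla_\mu(nu^\mu)+\Big(\sigma+\frac{j\cdot e}{Ts}\Big)n
=-T\,e\cdot\partial\kappa-T\,b\cdot\partial\kappa_\chi-\sigma\,b\cdot\omega+\sigma_\chi\,e\cdot\omega. \tag{4}
$$

This equation and the following result are derived in App. A.

**Result 1.** *In ideal MHD, $n=O(\epsilon^3)$. For finite conductivities $\sigma(T)$ and $\sigma_\chi(T)$, a fluid element with initial temperature $T_0$ freezes out with*

$$
\frac ns=\int_{T_f}^{T_0}dT\,A\Big(\mathcal E\frac{d\kappa}{dT}+\mathcal B\frac{d\kappa_\chi}{dT}\Big)+O(\epsilon^3),\qquad
\frac{n_H}{s}=\frac ns+\big(\kappa\mathcal E+\kappa_\chi\mathcal B\big)_{T_f}. \tag{5}
$$

*The integral runs along the flow line, with*

$$
\mathcal E=\frac{T\,e\cdot\partial T}{s\dot T},\qquad \mathcal B=\frac{T\,b\cdot\partial T}{s\dot T},\qquad A=\exp\Big(-\int\sigma\,d\tau_p\Big).
$$

*The last integral covers the proper time remaining until freeze-out. In particular, $n=O(\epsilon^3)$ when $\kappa$ and $\kappa_\chi$ are constant.*

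### B. Implications for ideal simulations

Under our assumptions, the prescription of Ref. [2] gives no charge splitting at first order in the fields. This can be compared with the numbers published there.

Write the initial field as $\epsilon_1B_{\rm classic}+\epsilon_2B_{\rm chiral}$. Reflection in the reaction plane reverses $\epsilon_2$ and $\sin\phi$. Charge conjugation reverses both amplitudes and exchanges $\pi^+$ with $\pi^-$. Hence

$$
\begin{aligned}
\langle\sin\phi\rangle_+-\langle\sin\phi\rangle_-&=c_1\epsilon_2+c_2\epsilon_2^3+c_3\epsilon_1^2\epsilon_2+\dots,\\
\langle\sin\phi\rangle_++\langle\sin\phi\rangle_-&=c_4\epsilon_1\epsilon_2+\dots,
\end{aligned} \tag{6}
$$

and $c_1=0$ for a freeze-out based on $n$.

Table II of Ref. [2] gives a difference of $-5.64\times10^{-6}$ for the chiral field alone, and $1.37\times10^{-4}$ when the classical field is added. A dominant linear term would make these two numbers equal. The corresponding sums are $0$ and $2.6\times10^{-5}$, in agreement with the second line of Eq. (6). The table is thus consistent with a nonlinear signal, although we cannot separate cubic terms from shocks or discretization errors.

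### C. Impact of the temperature dependence of the conductivity

Set $\sigma_\chi=0$ and consider a flow line along which $e^\mu$ points toward colder matter, so that $\mathcal E>0$. At first order, Eq. (5) gives:

- $n<0$ if $\sigma$ is constant;
- $n=0$ and $n_H>0$ if $\sigma\propto T$;
- $n_H>n>0$ if $\sigma/T$ increases with $T$, as lattice QCD indicates near the crossover [20].

A constant conductivity combined with a freeze-out based on $n$, as in Ref. [6], therefore assigns a negative charge to such an element. The charge it emits is positive for every nondecreasing $\sigma/T>0$.

## III. Charge separation in the ideal limit

We now compute the linear term. The back-reaction on the flow is $O(\epsilon^2)$, so it does not contribute.

Consider any axisymmetric boost invariant flow starting at $\tau_0$, with radial four-velocity $u_r$, $\gamma=(1+u_r^2)^{1/2}$ and initial entropy density $s_0(R)$. The element that starts at radius $R$ freezes out at $(\tau,r)$ with entropy density $s_f$. The initial comoving field is arbitrary, with orthonormal components $(B_r,B_\varphi,B_z)$ depending on $(R,\varphi,\eta)$. We write $d\Sigma_\mu=(\Sigma_\tau,\Sigma_r,0,0)\,dR\,d\varphi\,d\eta$.

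**Result 2.** *In ideal MHD, at first order in the fields,*

$$
\lambda=\frac{\nu\,s_f}{2e_0n_\pi s_0}\Big[\frac{\tau}{\tau_0r}\,\partial_\varphi B_z-\frac{r}{R\tau}\,\partial_\eta B_\varphi\Big],\qquad
\nu=\frac{u_r\partial_\tau T+\gamma\,\partial_rT}{\gamma\,\partial_\tau T+u_r\partial_rT}. \tag{7}
$$

*With $\lambda_1=\pi^{-1}\int\lambda\,e^{i\varphi}d\varphi$, the splittings at rapidity $Y$ and transverse momentum $p_T$ are*

$$
\Delta v_1+i\,\Delta\langle\sin\phi\rangle=\frac{\int dR\,d\eta\;G_1(R,Y-\eta)\,\lambda_1(R,\eta)}{\int dR\,d\eta\;G_0(R,\eta)}, \tag{8}
$$

$$
G_m(R,\xi)=\sum_{N\ge1}\big[m_T\Sigma_\tau\cosh\xi\;I_m(Nz)+p_T\Sigma_r\,I_m'(Nz)\big]\,e^{-Nm_T\gamma\cosh\xi/T_f},
$$

*where $z=p_Tu_r/T_f$ and $I_m$ are modified Bessel functions.*

The derivation is in App. B. Eq. (8) holds for any small $\lambda$, also at finite conductivity.

The signs of both observables follow when the freeze-out surface satisfies

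$$
u_r>0,\qquad \partial_\tau T<0,\qquad \partial_rT\le0\qquad(r>0), \tag{9}
$$

because then $\nu>0$ and $G_1>0$. We take fields that vanish at large $|\eta|$.

*Chiral field.* Suppose the $\cos\varphi$ harmonic of $B_z$ has a positive integral over $\eta$ at each $R$. This is the orientation produced by an early current along $-\hat y$. The second term of Eq. (7) integrates to zero, so $\int dY\,\Delta\langle\sin\phi\rangle<0$ at every $p_T>0$. The linear dipole is therefore nonzero and points along the early current.

*Classical field.* Suppose the first harmonic of $B_\varphi$ is $-g\cos\varphi$, with $g$ even in $\eta$ and decreasing in $|\eta|$, and $B_z=0$. Then $\lambda_1$ is odd in $\eta$ and negative for $\eta>0$. The numerator of Eq. (8) becomes

$$
\int dR\int_0^\infty d\eta\,\big[G_1(R,Y-\eta)-G_1(R,Y+\eta)\big]\lambda_1 .
$$

For $m_T\ge T_f$ every term of $G_1$ decreases with $|\xi|$. Hence $\Delta v_1<0$ for all $Y>0$.

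## IV. Charge separation at finite conductivity

### A. Electromagnetic fields on Gubser flow

Gubser flow [19], with transverse size $1/q$, is at rest in the coordinates

$$
\sinh\rho=-\frac{1-q^2\tau^2+q^2r^2}{2q\tau},\qquad \tan\theta=\frac{2qr}{1+q^2\tau^2-q^2r^2}.
$$

With $a=\cosh\rho$ and $t=\tanh\rho$,

$$
\frac{ds^2}{\tau^2}=-d\rho^2+a^2(d\theta^2+\sin^2\theta\,d\varphi^2)+d\eta^2,\qquad
\tau T\propto a^{-2/3},\qquad u_r=q\tau\sin\theta. \tag{10}
$$

On the axis, $q\tau=e^\rho$. We give initial data on the surface $\rho=\rho_0=\ln(q\tau_0)$, which is orthogonal to the flow. We call $\tau_c$ the freeze-out time on the axis.

We let $\hat\sigma=\tau\sigma\ge0$ and $\hat\chi=\tau\sigma_\chi$ be arbitrary smooth functions of $\rho$. This includes conductivities proportional to $T$.

Let $D$ be the gradient on the unit sphere and $\tilde Df=Df\times\hat\eta$. We parametrize the orthonormal comoving fields by Debye-type potentials:

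$$
\begin{aligned}
\tau^2a\,b_\perp&=D\,\partial_\eta\Phi+\tilde D\beta,&\qquad \tau^2a^2\,b_z&=-D^2\Phi,\\
\tau^2a\,e_\perp&=D(\partial_\eta\Psi+\zeta)+\tilde D\alpha,&\qquad \tau^2a^2\,e_z&=-D^2\Psi.
\end{aligned} \tag{11}
$$

The potential $\zeta$ allows for an initial charge, $\tau^3a^2n=D^2\zeta$.

**Result 3.** *Apart from a decoupled $l=0$ mode, every smooth solution of Eq. (1) on this background has the form (11). For each mode $Y_{lm}e^{ik\eta}$, with $K^2=k^2+l(l+1)/a^2$ and a prime for $d/d\rho$, Maxwell's equations are equivalent to*

$$
\begin{aligned}
\Phi'&=-\alpha,&\qquad \alpha'&=K^2\Phi-\hat\sigma\alpha-\hat\chi\beta,\\
\beta'&=-K^2\Psi+ik\zeta,&\qquad \Psi'&=\beta-\hat\sigma\Psi-\hat\chi\Phi,\qquad \zeta'=-\hat\sigma\zeta.
\end{aligned} \tag{12}
$$

The proof is in App. C. From now on $\zeta=0$.

For $\hat\chi=0$ and constant $\hat\sigma$, both $\Phi$ and $\Psi$ obey $X''+\hat\sigma X'+K^2X=0$. They are then $e^{-\hat\sigma\rho/2}$ times associated Legendre functions of $t$, of degree $l$ and order $(\hat\sigma^2/4-k^2)^{1/2}$.

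In general, the solution is the time-ordered series in $\hat\sigma$ and $\hat\chi$ about the vacuum Legendre solutions. On a bounded interval its $N$th term is bounded by a multiple of $[C\int(\hat\sigma+|\hat\chi|)d\rho]^N/N!$. The series therefore converges for all conductivities.

The transverse current is

$$
\tau^3a\,j_\perp=D\,\partial_\eta\mathcal I+\tilde D\mathcal J,\qquad
\mathcal I=\hat\sigma\Psi+\hat\chi\Phi,\qquad \mathcal J=\hat\sigma\alpha+\hat\chi\beta. \tag{13}
$$

In the ideal limit $\mathcal I\to\beta(\rho_0)$ and $\mathcal J\to K^2\Phi(\rho_0)$, independently of $\hat\chi$ (App. C). A perfect conductor thus screens the CME generated inside the fluid and keeps only the current stored in the initial field.

### B. Impact of the magnetic field of chiral origin

The harmonic selected by the collision geometry is $\sin\theta\cos\varphi$, with $l=1$. At early times it equals $q^{-1}\partial_x\ln(1+q^2r^2)$. The corresponding $\beta$ mode is the field of two opposite currents with profile $(1+q^2r^2)^{-2}$, slightly displaced along $x$. It points along $-\hat y$ at the center when $\beta>0$. By Eq. (12), a CME current along this field generates the $\Phi$ mode with the same harmonic.

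Following Ref. [2], we place the CME in the initial field, so that $\hat\chi=0$ afterwards, and we set the initial comoving electric field to zero. We take $\sigma=\sigma_fT/T_f$.

The symbols $\Phi,\alpha,\Psi,\beta$ now denote the amplitudes of $\sin\theta\cos\varphi$ integrated over $\eta$, with initial values $\Phi_0>0$ and $\beta_0>0$. For any localized rapidity profile they obey Eq. (12) with $K^2=2/a^2$. For boost invariant data, the statements on the dipole hold per unit rapidity.

We define the ratio of the current to its ideal value, and the $p_T$-weighted dipole:

$$
S(\rho)=\frac{\hat\sigma\alpha}{K^2\Phi_0},\qquad \mathcal D=\sum_{\pi^+}p_T\sin\phi-\sum_{\pi^-}p_T\sin\phi .
$$

With $\Gamma=\gamma+2t/3>0$, App. C gives the following integral over the freeze-out surface:

$$
\mathcal D=-\frac{2\pi\Phi_0}{e_0n_\pi}\int d\theta\,\sin\theta\;\frac{u_r^2}{a\Gamma}\Big(\varepsilon_\pi+\frac{\gamma}{\Gamma}\,p_\pi\Big)S. \tag{14}
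$$

**Result 4.** *Let $\Lambda=\int_{\rho_0}^\rho\hat\sigma\,d\rho$ and $L=a(\rho_0)^{-2}\int_{\rho_0}^\rho a^2d\rho$. For every $\sigma_f>0$ and every lifetime, each freeze-out cell with $\rho>\rho_0$ satisfies*

$$
S\ \ge\ e^{-3\Lambda/4}\,\sigma_f\tau L\ >\ 0. \tag{15}
$$

*The dipole is therefore nonzero and has the same sign as in ideal MHD. If $q\tau_c\le1$, then also*

$$
S\le\min(1,\ \sigma_f\tau L),\qquad
0<\frac{\mathcal D}{\mathcal D_{\rm ideal}}\le\min(1,\ 0.6\,\sigma_f\tau_c). \tag{16}
$$

*In this case the same bound on the ratio holds for $\int dY\,\Delta\langle\sin\phi\rangle$ at each $p_T$.*

The proof is in App. D. The two bounds on $S$ coincide as $\Lambda\to0$. Moreover, $L\to1/2$ as $\tau_0\to0$ at fixed $\rho$. A weakly conducting cell thus retains a fraction close to $\sigma_f\tau/2$ of the ideal signal.

As an example, take $1/q=4.3$ fm, $\tau_0=0.4$ fm and $\tau_c\le1/q$. For $\sigma_f$ take 5.8 MeV, the conductivity used to initialize the fields in Ref. [2]. Then $\Lambda\le\sigma_f\tau_c\ln(\tau_c/\tau_0)<0.31$, and

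$$
0.79\le\frac{S}{\sigma_f\tau L}\le1,\qquad \frac{\mathcal D}{\mathcal D_{\rm ideal}}<0.076 .
$$

Eq. (14) is then determined to about 20% without solving any differential equation. Ideal MHD overestimates the linear dipole by a factor of at least 13.

The sign of $\mathcal D$ and the bound on $\mathcal D/\mathcal D_{\rm ideal}$ do not rely on the isotropic form of $f^\pm$. App. C shows that they also hold when the current is passed to the pions through a correction $\delta f\propto p\cdot j$, of the type used in Ref. [10].

### C. Impact of the classical magnetic field

By Eq. (13), the first rapidity moment $\int\eta\lambda\,d\eta$ generated by the classical field is a positive multiple of $-\hat\sigma\Psi\cos\theta\cos\varphi$. Its ratio to the ideal value is $\hat\sigma\Psi/\beta_0$.

**Result 5.** *In the setting of Sec. IV B, let $q\tau_c\le1$ and $\tau_c/\tau_0\le290$. For every $\sigma_f>0$, each freeze-out cell with $\rho>\rho_0$ satisfies*

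$$
0<\frac{\hat\sigma\Psi}{\beta_0}\le\sigma_f\tau\,\ln\frac{\tau_c}{\tau_0}. \tag{17}
$$

*If the freeze-out surface lies in $\theta\le\pi/2$, then $\int Y\,\Delta v_1\,dY<0$ at every $p_T>0$, whatever the conductivity.*

The proof is in App. D. Some restriction on the lifetime is necessary in Eq. (17). Indeed, for $\sigma\to0$,

$$
\Psi=\beta_0\big[t-t_0+t\,t_0(\rho-\rho_0)\big],\qquad t_0=\tanh\rho_0<0, \tag{18}
$$

which eventually changes sign. The same solution gives the CME current generated inside a weakly conducting fluid, $\mathcal J=\hat\chi\Psi'$, at first order in $\hat\chi$.

## V. Known issues

Result 1 concerns a smooth, initially neutral perfect fluid. Viscosity, shocks or an initial vorticity can generate $n$ at first order, and stopped protons add a charge of their own. Charge diffusion does not affect the neutral solutions, since it vanishes with $n$. We have neglected the relaxation time of the current.

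Gubser flow is conformal and axisymmetric. We let the medium conduct also below $T_f$, and the spectators enter only through the initial data. The latter two simplifications are shared with Ref. [2].

Results 4 and 5 concern the lowest transverse harmonic with no initial electric field. Higher harmonics are described by Eq. (12), but they can oscillate. For them we have only the bound $|S|\le\hat\sigma/K$ at $\rho\le0$ (App. D). The statements on $\Delta v_1$ use the isotropic prescription (3).

We have not addressed the charge-even modification of $v_2$, which is of second order in the fields. We also omit hadronic rescattering, and we make no comparison with data.

## VI. Summary and outlook

We have shown that, for a smooth flow, the comoving charge density used in Ref. [2] starts at third order in the fields. Local charge conservation at freeze-out supplies a first order term, given in the ideal limit by Eqs. (7) and (8) for any equation of state.

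On Gubser flow we extended the calculation to arbitrary conductivities. For the lowest harmonic, the dipole seeded by an early CME reaches freeze-out with unchanged sign for every $\sigma\propto T$. For realistic conductivities and $q\tau_c\le1$, each cell retains a fraction of order $\sigma_f\tau/2$ of its ideal contribution.

Eq. (3) can be implemented in existing codes, since it needs only the current and the normal to the freeze-out surface. Result 1 provides a null test for such codes, and Eq. (12) provides a three-dimensional benchmark with both Ohmic and chiral currents.

## Appendix A: Charge density along the flow lines

Take an inertial frame in which the fluid is at rest at a given event. To first order in $\vec v$,

$$
e^\mu=(\vec v\cdot\vec E,\ \vec E+\vec v\times\vec B),\qquad b^\mu=(\vec v\cdot\vec B,\ \vec B-\vec v\times\vec E).
$$

Taking the divergence at that event gives

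$$
\nabla_\mu e^\mu=n+e\cdot\dot u+b\cdot\omega,\qquad \nabla_\mu b^\mu=b\cdot\dot u-e\cdot\omega. \tag{A1}
$$

We insert these in $\nabla_\mu J^\mu=0$ and use $\partial\sigma=T\partial\kappa+\sigma\,\partial\ln T$, and likewise for $\sigma_\chi$:

$$
\nabla_\mu(nu^\mu)+\sigma n+\sigma\,b\cdot\omega-\sigma_\chi e\cdot\omega+T(e\cdot\partial\kappa+b\cdot\partial\kappa_\chi)+j\cdot(\dot u+\partial\ln T)=0 .
$$

By Eq. (2), the last term equals $j\cdot f/(Ts)=n\,j\cdot e/(Ts)$. This proves Eq. (4).

The map $(F,J)\to(-F,-J)$ at fixed $T$ and $u$ is a symmetry of the equations. By uniqueness, $F$ and $n$ are odd in $\epsilon$, while $T$ and $u$ are even.

We next recall the argument of Ref. [17]. With $\Omega=d(Tu)$, the Euler equation reads $i_u\Omega=f/s$, so that $\mathcal L_u\Omega=d(f/s)$. At $\epsilon=0$ both right-hand sides vanish. The pull-back of $Tu$ to the initial surface is zero, and hence so is that of $\Omega$. Together with $i_u\Omega=0$, this gives $\Omega=0$ on that surface, and therefore along all flow lines.

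Since $u\wedge\Omega=Tu\wedge du$, the vorticity vanishes at $\epsilon=0$. Being even in $\epsilon$, it is $O(\epsilon^2)$.

In ideal MHD, Eq. (A1) gives $n=-b\cdot\omega=O(\epsilon^3)$. At finite conductivity, Eq. (4) and $\nabla_\mu(su^\mu)=O(\epsilon^2)$ give

$$
\frac{d}{d\tau_p}\frac ns+\sigma\frac ns=-\dot T\Big(\mathcal E\frac{d\kappa}{dT}+\mathcal B\frac{d\kappa_\chi}{dT}\Big)+O(\epsilon^3).
$$

Integrating from $n=0$ yields the first of Eqs. (5). The second is Eq. (3).

## Appendix B: Frozen fields and pion spectra

The conditions $i_uF=0$ and $dF=0$ imply $\mathcal L_uF=0$. In the Lagrangian coordinates $(R,\varphi,\eta)$ we therefore have, at all times,

$$
F=R\tau_0B_r\,d\varphi\wedge d\eta+\tau_0B_\varphi\,d\eta\wedge dR+RB_z\,dR\wedge d\varphi .
$$

The comoving radial unit vector has $(\tau,r)$ components $\hat r^\mu=(u_r,\gamma)$. Entropy conservation reads $s_0\tau_0R\,dR=s\tau r\,(\gamma\,dr-u_r\,d\tau)$, whence

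$$
b_z=\frac{s\tau}{s_0\tau_0}B_z,\qquad b_\varphi=\frac{sr}{s_0R}B_\varphi .
$$

For $\mu\in\{\tau,r\}$ we have $F^{\mu\varphi}=\hat r^\mu b_z/r$ and $F^{\mu\eta}=-\hat r^\mu b_\varphi/\tau$, while $F^{\tau r}=0$. For these components, Maxwell's equations give

$$
J^\mu=\hat r^\mu\Big(\frac1r\,\partial_\varphi b_z-\frac1\tau\,\partial_\eta b_\varphi\Big).
$$

Since $\nu=\hat r\cdot\partial T/\dot T$, Eq. (3) becomes Eq. (7).

For the spectra, set $\xi=Y-\eta$ and $\psi=\phi-\varphi$. The Cooper–Frye integrand is

$$
(1\pm\lambda)\,(m_T\Sigma_\tau\cosh\xi+p_T\Sigma_r\cos\psi)\sum_{N\ge1}e^{-Nm_T\gamma\cosh\xi/T_f+Nz\cos\psi}.
$$

Its integral against $e^{im\psi}d\psi$ is $2\pi(1\pm\lambda)G_m$. We now integrate over $\varphi$. The first harmonic of the spectrum is $\pm2\pi^2\int G_1\lambda_1$, and the yield is $4\pi^2\int G_0+O(\lambda)$. The difference of the two ratios is Eq. (8).

## Appendix C: Maxwell equations and freeze-out on Gubser flow

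### 1. Reduction to ordinary differential equations

Maxwell's equations are Weyl invariant, with $\sigma\to\hat\sigma$ and $\sigma_\chi\to\hat\chi$. Define $\mathbf E=\tau^2a\,e_\perp$ and $E=\tau^2e_z$, and similarly $\mathbf B$ and $B$. In the metric (10), the constraints are

$$
D\cdot\mathbf B+\partial_\eta(a^2B)=0,\qquad D\cdot\mathbf E+\partial_\eta(a^2E)=\tau^3a^2n .
$$

The evolution equations are

$$
\begin{aligned}
(a^2B)'&=-\mathrm{curl}\,\mathbf E,\\
(a^2E)'&=\mathrm{curl}\,\mathbf B-a^2(\hat\sigma E+\hat\chi B),\\
\mathbf B'&=-\tilde DE-\hat\eta\times\partial_\eta\mathbf E,\\
\mathbf E'&=\tilde DB+\hat\eta\times\partial_\eta\mathbf B-\hat\sigma\mathbf E-\hat\chi\mathbf B.
\end{aligned}
$$

Every vector field on the sphere is of the form $Df+\tilde Dg$. For $l\ge1$, Eq. (11) is therefore the general solution of the constraints. We substitute it using

$$
\mathrm{curl}\,\tilde Df=-D^2f,\qquad \hat\eta\times Df=-\tilde Df,\qquad \hat\eta\times\tilde Df=Df .
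$$

The two scalar equations give the equations for $\Phi'$ and $\Psi'$. The $\tilde D$ parts of the vector equations give those for $\beta'$ and $\alpha'$. The $D$ part of Faraday's law is then an identity, and that of Ampère's law reduces to $\zeta'=-\hat\sigma\zeta$. This proves Eq. (12).

For $l=0$, $a^2B$ is constant and $(a^2E)'=-a^2(\hat\sigma E+\hat\chi B)$. This mode carries no transverse current.

### 2. Ideal limit

Scale a positive $\hat\sigma$ by a factor $M\to\infty$. By Eq. (12), the quantity

$$
W=|\alpha|^2+|\beta|^2+K^2\big(|\Phi|^2+|\Psi|^2\big)
$$

obeys $W'\le(2+|\hat\chi|)W$. All amplitudes are thus bounded uniformly in $M$.

Integrating the equations for $\alpha$ and $\Psi$ with the factor $e^{\Lambda}$ shows that both are $O(1/M)$, up to a transient proportional to $e^{-\Lambda}$. Hence $\Phi$ and $\beta$ tend uniformly to their initial values. For $\rho>\rho_0$, the same integrals then give $\hat\sigma\alpha\to K^2\Phi-\hat\chi\beta$ and $\hat\sigma\Psi\to\beta-\hat\chi\Phi$. These are the limits stated after Eq. (13).

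### 3. Freeze-out integrals

From $u_\mu dx^\mu=-\tau\,d\rho$ we find

$$
\tau\,\partial_\tau\ln T=-1-\tfrac23t\gamma,\qquad \tau\,\partial_r\ln T=\tfrac23t\,u_r .
$$

It follows that

$$
\frac{\tau\dot T}{T}=-\Gamma,\qquad \nu=\frac{u_r}{\Gamma},\qquad d\Sigma_r=-\frac{2t\,u_r}{3\Gamma}\,u\cdot d\Sigma,
$$

with $u\cdot d\Sigma=\tau^3a^2\sin\theta\,d\theta\,d\varphi\,d\eta$. For the harmonic $\sin\theta\cos\varphi$, before the integration over $\eta$, Eqs. (3) and (13) give

$$
\lambda=\frac{u_r}{2e_0n_\pi\Gamma a\tau^3}\big(\cos\theta\cos\varphi\;\partial_\eta\mathcal I-\sin\varphi\;\mathcal J\big).
$$

The dipole is

$$
\mathcal D=2\int\lambda\big[(\varepsilon_\pi+p_\pi)u^y\,u\cdot d\Sigma+p_\pi\,d\Sigma_y\big]
=2\int\lambda\,u_r\sin\varphi\Big(\varepsilon_\pi+\frac\gamma\Gamma\,p_\pi\Big)u\cdot d\Sigma .
$$

With $\int\mathcal J\,d\eta=2S\Phi_0/a^2$, this is Eq. (14).

Suppose instead that $\delta f^\pm=\pm H\,p\cdot j$, where $H\ge0$ depends on the comoving energy and is normalized to reproduce $j^\mu$. The difference of the $\pi^+$ and $\pi^-$ stress tensors is then $h(u^\mu j^\nu+u^\nu j^\mu)$, with $h>0$. The transverse current of the $\Phi$ mode is $(j_\theta,j_\varphi)=-\mathcal J(\sin\varphi,\cos\theta\cos\varphi)/(a\tau^3)$. This gives

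$$
\mathcal D=-2\pi h\,\Phi_0\int d\theta\,\sin\theta\;\frac{\nu u_r+\gamma+\cos\theta}{a}\,S .
$$

The weight of $S$ is again positive.

Finally, let $q\tau_c\le1$. At fixed $\rho$, the time $\tau$ is smallest on the axis, so $T$ is largest there. The whole freeze-out surface thus has $\rho\le\ln(q\tau_c)\le0$. On this surface $\tau\propto a^{-2/3}$, so $\tau\le\tau_c$, $u_r\le1$ and $\gamma\le\sqrt2<3/2$. The temperature gradients above then satisfy condition (9).

## Appendix D: Bounds on the currents

Throughout this appendix $\hat\chi=0$ and $\hat\sigma\propto a^{-2/3}$, so that $\hat\sigma'=-\tfrac23t\hat\sigma$. In the first two subsections, $K^2=2/a^2=2t'$.

### 1. Proof of Result 4

Define $X=\alpha'+2t\alpha=K^2\Phi+(2t-\hat\sigma)\alpha$. Eq. (12) and $(K^2)'=-2tK^2$ give

$$
(a^2\alpha)'=a^2X,\qquad X'=-\hat\sigma X-\hat\sigma'\alpha,\qquad X(\rho_0)=X_0=\frac{2\Phi_0}{a(\rho_0)^2}. \tag{D1}
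$$

In terms of $Z=X+\hat\sigma\alpha/4$, these equations become

$$
\alpha'=Z-\Big(2t+\frac{\hat\sigma}4\Big)\alpha,\qquad Z'=-\frac34\hat\sigma Z+\frac3{16}\hat\sigma^2\alpha. \tag{D2}
$$

Initially $\alpha=0$ and $Z=X_0>0$. As long as $\alpha\ge0$, the second equation gives $Z\ge X_0e^{-3\Lambda/4}$. The first then gives

$$
\big(a^2e^{\Lambda/4}\alpha\big)'=a^2e^{\Lambda/4}Z\ge X_0\,a^2e^{-\Lambda/2}>0 .
$$

Hence $\alpha$ never returns to zero. Since $\Lambda$ is increasing, integration yields $a^2\alpha\ge2\Phi_0Le^{-3\Lambda/4}$. We have $S=\hat\sigma a^2\alpha/(2\Phi_0)$, and $\hat\sigma=\sigma_f\tau$ at freeze-out. This proves Eq. (15).

For $\rho\le0$ we have $\hat\sigma'\ge0$. Eq. (D1) then gives $(e^\Lambda X)'\le0$, so $X\le X_0$ and $a^2\alpha\le2\Phi_0L$. Thus $S\le\hat\sigma L$.

Next, $\alpha\ge0$ implies $\Phi\le\Phi_0$, and $K^2/\hat\sigma\propto a^{-4/3}$ increases for $\rho\le0$. Therefore

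$$
\alpha(\rho)=\int_{\rho_0}^\rho d\bar\rho\;e^{\Lambda(\bar\rho)-\Lambda(\rho)}K^2\Phi\ \le\ \Phi_0\,\frac{K^2(\rho)}{\hat\sigma(\rho)}\big(1-e^{-\Lambda}\big),
$$

which gives $S\le1$.

With $x=|\rho_0|$ and $\rho\le0$, we have $2L\le\tanh x+x/\cosh^2x$. The right-hand side is largest where $x\tanh x=1$, and there it equals $x<1.2$. Thus $L<0.6$. The weights in Eq. (14) are positive, and so are those in Eq. (8) under condition (9). Averaging over the freeze-out surface completes the proof.

### 2. Proof of Result 5

By Eq. (12), $\Psi''+(\hat\sigma\Psi)'+K^2\Psi=0$, with $\Psi(\rho_0)=0$ and $\Psi'(\rho_0)=\beta_0$. The function $U=e^{\Lambda/2}\Psi$ obeys $U''+VU=0$, where

$$
V=\frac2{a^2}+\frac{\hat\sigma'}2-\frac{\hat\sigma^2}4=\frac2{a^2}+\frac{t^2}9-\Big(\frac{\hat\sigma}2+\frac t3\Big)^2\le\frac2{a^2}+\frac19 .
$$

The equation with the potential $2/a^2+1/9$ is solved by $e^{i\rho/3}(1+3it)$. Consecutive zeros of its real solutions are therefore separated by $\pi$ in the phase $\rho/3+\arctan3t$.

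Between $\rho_0$ and $\ln(q\tau_c)\le0$, this phase grows by less than $\tfrac13\ln290+\arctan3<\pi$. Sturm's comparison theorem then gives $\Psi>0$.

It follows that $\beta\le\beta_0$ and $\Psi'\le\beta_0$, which proves Eq. (17). Since $G_1$ is even in $\xi$, Eq. (8) expresses $\int Y\Delta v_1\,dY$ as an integral of $\int\eta\,\mathrm{Re}\,\lambda_1\,d\eta$ with positive weight. The latter is negative where $\cos\theta>0$.

### 3. Higher harmonics

For any $l\ge1$ and real $k$, $K^2$ increases for $\rho\le0$. Eq. (12) then shows that $|\Phi|^2+|\alpha|^2/K^2$ is nonincreasing. With $\alpha(\rho_0)=0$ this gives $|\alpha|\le K|\Phi_0|$, that is, $|S|\le\hat\sigma/K$.
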